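\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathtt{a}}
\newcommand{\B}{\mathtt{b}}
\newcommand{\C}{\mathtt{c}}
\newcommand{\D}{\mathtt{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wl}[3]{(\underline{#1,#2},#3)}
\newcommand{\wrr}[3]{(#1,\underline{#2,#3})}
\newcommand{\en}[3]{\mbox{#1:(#2,#3)}}
\newcommand{\hit}[3]{\mbox{\bfseries #1:(#2,#3)}}

\title[]{Extremal abelian square-free words over four or more letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An \emph{abelian square} is a nonempty word $XY$ in which $Y$ is a rearrangement of $X$. A word is \emph{extremal abelian square-free} if it contains no abelian square, but acquires one whenever a letter is inserted anywhere. Ter-Saakov and Zhang conjectured that there are infinitely many such words over four letters. We prove this over every alphabet of size at least $4$, and show that their number grows exponentially.
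\end{abstract}
\maketitle

\section{Introduction}
A \emph{square} is a nonempty word $XX$, and an \emph{abelian square} is a nonempty word $XY$ in which $Y$ is a rearrangement of $X$ (examples: {\tt teammate}, {\tt intestines}). A word is \emph{square-free}, or \emph{abelian square-free}, if none of its factors is of the corresponding kind. Thue \cite{Thue} proved that three letters suffice to avoid squares. Every ternary word of length $8$ contains an abelian square, and Erd\H{o}s \cite{Erdos} asked whether four letters suffice to avoid those. Ker\"anen \cite{Keranen} showed that they do, and Carpi \cite{Carpi} showed that exponentially many words over four letters are abelian square-free.

Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} asked when a word without repetitions can be so rigid that nothing can be added to it.

\begin{definition}
An \emph{extension} of $W$ is a word obtained by inserting one letter of the alphabet into $W$, possibly at one of its ends. A square-free word is \emph{extremal square-free} if all its extensions contain squares. An abelian square-free word is \emph{extremal abelian square-free} if all its extensions contain abelian squares.
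\end{definition}

There are infinitely many extremal square-free words over three letters \cite{GKN}, and their lengths were determined by Mol and Rampersad \cite{MR}. It is conjectured that there are none over larger alphabets. Hong and Zhang \cite{HZ} proved this for at least $17$ letters, and Hng and Rathke \cite{HR} for at least $5$. The case of four letters is open, and we do not settle it here.

Our subject is the corresponding question for abelian squares. Ter-Saakov and Zhang \cite{TZ} found the extremal abelian square-free word $\mathtt{abcdbacbdcba}$ by computer and made the following conjecture, which is also recorded in \cite{GKP}.

\begin{conjecture}[{\cite[Conjecture 4.2]{TZ}}]\label{conj}
The set of extremal abelian square-free words over an alphabet of size $4$ is infinite.
\end{conjecture}

To our knowledge, no infinite family of such words was known over any fixed alphabet. We prove Conjecture \ref{conj} and more. In contrast with the results of \cite{HZ,HR}, adding letters never makes the extremal words disappear.

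\begin{theorem}\label{main}
For every $k\ge4$ there are constants $C$ and $\lambda>1$ such that, for all sufficiently large $n$, at least $\lambda^n$ extremal abelian square-free words over $k$ letters have length between $n$ and $n+C$. For $k=4$ one can take $C=256$.
\end{theorem}

This decides the question for every alphabet size.

\begin{corollary}\label{cor}
There are infinitely many extremal abelian square-free words over $k$ letters if and only if $k\ge4$.
\end{corollary}

The proofs in \cite{HZ,HR} count the factors that are one letter short of being a square, each of which obstructs at most two insertions. A factor that is one letter short of being an \emph{abelian} square obstructs the insertion of that letter along the whole of its shorter half. We use this to show that the interior of any image under Ker\"anen's morphism admits no insertion at all. The main difficulty is at the ends, since a factor of Ker\"anen's infinite word can always be prolonged. As in \cite{GKN}, we close both ends with caps. Our caps leave the image of the morphism, and we must show that they create no abelian square, however long. For this we work modulo the lattice of Parikh vectors of images, in the manner of Dekking \cite{Dekking} and Ker\"anen \cite{Keranen}. The finite verifications were done by hand, and the data needed to repeat them are printed below.

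The passage from $k$ to $k+1$ letters is due to Hong and Zhang. It appears in a commented-out part of the arXiv source of \cite{HZ}, and we include its short proof.

\section{Proof of Theorem \ref{main}}

From now on, \emph{free} means abelian square-free, and \emph{extremal} means extremal abelian square-free. Until the proof of Theorem \ref{main} the alphabet is $\{\A,\B,\C,\D\}$. We write $\Psi(W)\in\ZZ^4$ for the vector counting the letters $\A,\B,\C,\D$ in $W$, and put $e_x=\Psi(x)$ for a letter $x$. We will use the following restatement of freeness: if $X,Y,Z$ are prefixes of a free word, then
\begin{equation}\label{ap}
\Psi(X)+\Psi(Z)=2\Psi(Y)\quad\text{implies}\quad X=Y=Z.
\end{equation}

Let $\sigma$ be the permutation $\A\mapsto\B\mapsto\C\mapsto\D\mapsto\A$. Ker\"anen's morphism $g$ is defined by $g(\sigma(x))=\sigma(g(x))$ and the following word of length $85$:
\begin{align*}
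g(\A)={}&\mathtt{abcacdcbcd\ cadcdbdaba\ cabadbabcb\ dbcbacbcdc\ acbabdabac}\\
&\mathtt{adcbcdcacd\ bcbacbcdca\ cdcbdcdadb\ dcbca}.
\end{align*}
We need two published results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item \textup{(Ker\"anen \cite{Keranen})} If $w$ is free, then $g(w)$ is free.
\item \textup{(Carpi \cite{Carpi})} There is $c>1$ such that at least $c^n$ words of length $n$ over four letters are free, for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

Let $P_x(j)$ be the value of $\Psi$ on the prefix of $g(x)$ of length $j$. Table \ref{tab} lists $P_\A(j)$; the other $P_x(j)$ are its cyclic shifts. The remaining columns of the table are explained in the proof of Proposition \ref{lattice}.

\begin{table}[p]
\scriptsize
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{r|l|rrr||r|l|rrr||r|l|rrr}
j&P_\A(j)&\gamma_j&\rho_j&\rho'_j&j&P_\A(j)&\gamma_j&\rho_j&\rho'_j&j&P_\A(j)&\gamma_j&\rho_j&\rho'_j\\\hline
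0&0,0,0,0&0&0&0&29&8,7,8,6&3&8&-3&58&15,15,17,11&6&26&-28\\
1&1,0,0,0&1&3&8&30&8,8,8,6&2&16&-6&59&15,15,18,11&0&23&-36\\
2&1,1,0,0&0&11&5&31&8,8,8,7&1&8&-3&60&15,15,18,12&6&15&-33\\
3&1,1,1,0&1&8&-3&32&8,9,8,7&0&16&-6&61&15,16,18,12&5&23&-36\\
4&2,1,1,0&2&11&5&33&8,9,9,7&1&13&-14&62&15,16,19,12&6&20&29\\
5&2,1,2,0&3&8&-3&34&8,10,9,7&0&21&-17&63&15,17,19,12&5&28&26\\
6&2,1,2,1&2&0&0&35&9,10,9,7&1&24&-9&64&16,17,19,12&6&31&34\\
7&2,1,3,1&3&-3&-8&36&9,10,10,7&2&21&-17&65&16,17,20,12&0&28&26\\
8&2,2,3,1&2&5&-11&37&9,11,10,7&1&29&-20&66&16,18,20,12&6&36&23\\
9&2,2,4,1&3&2&-19&38&9,11,11,7&2&26&-28&67&16,18,21,12&0&33&15\\
10&2,2,4,2&2&-6&-16&39&9,11,11,8&1&18&-25&68&16,18,21,13&6&25&18\\
11&2,2,5,2&3&-9&-24&40&9,11,12,8&2&15&-33&69&16,18,22,13&0&22&10\\
12&3,2,5,2&4&-6&-16&41&10,11,12,8&3&18&-25&70&17,18,22,13&1&25&18\\
13&3,2,5,3&3&-14&-13&42&10,11,13,8&4&15&-33&71&17,18,23,13&2&22&10\\
14&3,2,6,3&4&-17&-21&43&10,12,13,8&3&23&-36&72&17,18,23,14&1&14&13\\
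15&3,2,6,4&3&-25&-18&44&11,12,13,8&4&26&-28&73&17,18,24,14&2&11&5\\
16&3,3,6,4&2&-17&-21&45&11,13,13,8&3&34&-31&74&17,19,24,14&1&19&2\\
17&3,3,6,5&1&-25&-18&46&11,13,13,9&2&26&-28&75&17,19,24,15&0&11&5\\
18&4,3,6,5&2&-22&-10&47&12,13,13,9&3&29&-20&76&17,19,25,15&1&8&-3\\
19&4,4,6,5&1&-14&-13&48&12,14,13,9&2&-36&-23&77&17,19,25,16&0&0&0\\
20&5,4,6,5&2&-11&-5&49&13,14,13,9&3&-33&-15&78&18,19,25,16&1&3&8\\
21&5,4,7,5&3&-14&-13&50&13,14,14,9&4&-36&-23&79&18,19,25,17&0&-5&11\\
22&6,4,7,5&4&-11&-5&51&14,14,14,9&5&-33&-15&80&18,20,25,17&6&3&8\\
23&6,5,7,5&3&-3&-8&52&14,14,14,10&4&32&-12&81&18,20,25,18&5&-5&11\\
24&7,5,7,5&4&0&0&53&14,14,15,10&5&29&-20&82&18,20,26,18&6&-8&3\\
25&7,5,7,6&3&-8&3&54&14,15,15,10&4&-36&-23&83&18,21,26,18&5&0&0\\
26&7,6,7,6&2&0&0&55&14,15,16,10&5&34&-31&84&18,21,27,18&6&-3&-8\\
27&8,6,7,6&3&3&8&56&14,15,16,11&4&26&-28&85&19,21,27,18&0&0&0\\
28&8,7,7,6&2&11&5&57&14,15,17,11&5&23&-36&&&&&
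\end{array}
\]
\caption{The prefixes of $g(\A)$.}\label{tab}
\end{table}

A \emph{gap} of a word is a place where a letter can be inserted. We number the gaps by consecutive integers from left to right, specifying each time which gap is $0$. We write $W[i,j]$ for the factor between gaps $i$ and $j$.

\begin{definition}
A letter $x$ is \emph{blocked} at a gap if inserting it there produces a word containing an abelian square. It is \emph{trivially blocked} if the gap is next to a letter $x$, or immediately before or after a factor $yxy$, where $y$ is a letter.

A triple of gaps $i\le j\le l$ is an \emph{$x$-witness} if $\Psi(W[i,j])-\Psi(W[j,l])=\pm e_x$. It \emph{covers} the gaps of the shorter of these two factors, including both end gaps. We underline the covered range, writing $\wl{i}{j}{l}$ or $\wrr{i}{j}{l}$.
\end{definition}

A trivially blocked letter is blocked, because it creates $xx$, $xyxy$ or $yxyx$. Likewise $x$ is blocked at every gap covered by an $x$-witness, because the insertion makes the two factors rearrangements of each other.

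\begin{proposition}\label{interior}
Let $x',x,x''$ be letters with $x'\ne x\ne x''$. Suppose that an occurrence of $g(x)$ in a word is preceded by the last eight letters of $g(x')$ and followed by the first eight letters of $g(x'')$. Then every letter is blocked at each of the $86$ gaps of this occurrence.
\end{proposition}

\begin{proof}
Number the gaps of $g(\A)$ from $0$ to $85$. For each letter, the following table lists the gaps at which it is not trivially blocked, and some witnesses for it. The witnesses can be verified from Table \ref{tab}.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{5.4cm}|>{\raggedright\arraybackslash}p{8.6cm}}
&gaps&witnesses\\\hline
$\A$&6--10, 13--16, 29--33, 36--38, 52--55, 60--62, 65--67, 72--75, 80--83&
$\wl{5}{10}{16}$, $\wrr{9}{12}{14}$, $\wl{14}{16}{19}$, $\wl{28}{36}{45}$, $\wl{37}{46}{56}$, $\wl{52}{62}{73}$, $\wrr{45}{62}{78}$, $\wrr{73}{78}{82}$\\\hline
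$\B$&0, 3--5, 10--13, 39--41, 50--51, 56--59, 68--72, 75--77, 85&
$\wl{3}{7}{12}$, $\wl{9}{13}{18}$, $\wrr{26}{36}{45}$, $\wl{49}{62}{76}$, $\wrr{49}{63}{76}$, $\wl{72}{78}{85}$\\\hline
$\C$&0--1, 16--18, 23--26, 43--47, 78--80, 85&
$\wl{1}{6}{12}$, $\wl{15}{20}{26}$, $\wl{19}{33}{48}$, $\wl{37}{47}{58}$, $\wrr{65}{75}{84}$\\\hline
$\D$&0--3, 18--23, 26--28, 33--36, 41--44, 47--50, 53, 58, 61--65, 82--85&
$\wl{1}{7}{14}$, $\wl{18}{23}{29}$, $\wl{19}{42}{66}$, $\wl{42}{44}{47}$, $\wl{47}{62}{78}$, $\wrr{50}{62}{73}$, $\wrr{79}{82}{84}$
\end{tabular}
\end{center}
The only cases not covered are the two end gaps and the letter $\A$ at gap $83$.

Now consider $g(\A)g(y)$ with $y\ne\A$, and let gap $0$ be the junction. We need to block $\A$ at gap $-2$, and the two letters other than $\A$ and $y$ at gap $0$. This is done as follows, using at most eight letters on each side.
\[
\renewcommand{\arraystretch}{1.3}
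\begin{array}{c|c|lll}
y=\B&\mathtt{adbdcbca}\cdot\mathtt{bcdbdadc}&\A:\wl{-3}{-1}{2}&\C:\wrr{-7}{0}{6}&\D:\wl{-7}{0}{8}\\
y=\C&\mathtt{adbdcbca}\cdot\mathtt{cdacabad}&\A:\text{trivial}&\B:\wrr{-5}{0}{4}&\D:\wl{-2}{0}{3}\\
y=\D&\mathtt{adbdcbca}\cdot\mathtt{dabdbcba}&\A:\wl{-8}{-2}{5}&\B:\wl{-1}{1}{4}&\C:\wrr{-7}{0}{6}
\end{array}
\]
Every block $g(x)$, and every junction of two different blocks, is the image of one of these under a power of $\sigma$. The proposition follows.
\end{proof}

Our caps are
\[
L=\mathtt{dadcacbabd},\qquad L'=\mathtt{db}\,L,\qquad R_\A=\mathtt{abcacdcbcdcada},\qquad R_{\sigma(z)}=\sigma(R_z).
\]
The word $R_z$ consists of the first $13$ letters of $g(z)$ followed by $z$. Put
\[
v_1=\Psi(R_\A)=(4,2,5,3),\qquad v_2=-\Psi(L')=-(3,3,2,4).
\]
Let $M$ be the matrix with columns $\Psi(g(\A)),\dots,\Psi(g(\D))$, so that $\Psi(g(w))=M\Psi(w)$. It is a circulant matrix with eigenvalues $85$, $7$ and $-8\pm3\sqrt{-1}$, and hence is invertible. The next proposition controls the long abelian squares that could end in $R_\A$ or begin in $L'$.

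\begin{proposition}\label{lattice}
Let $x,y$ be letters, let $0\le i,j\le84$, and suppose that
\begin{equation}\label{eq}
2P_y(j)-P_x(i)-v=Mt\qquad\text{with } t\in\ZZ^4.
\end{equation}
\begin{enumerate}
\item If $v=v_1$, then $y\ne\A$, and $t=0$ or $t=-e_x$.
\item If $v=v_2$, then $t=2e_y$, or $t=2e_y-e_x$, or both $t=0$ and $x\ne y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=(n_1,n_2,n_3,n_4)\in\ZZ^4$, define
\[
\gamma(n)=n_1-n_2+n_3-n_4\bmod 7,\qquad \rho(n)=3(n_1-n_3)+8(n_2-n_4)\bmod 73.
\]
Both maps vanish on $M\ZZ^4$, and so does the sum of the coordinates modulo $85$. Table \ref{tab} lists $\gamma_j=\gamma(P_\A(j))$, $\rho_j=\rho(P_\A(j))$ and $\rho_j'=\rho(P_\B(j))$. For $y=\A,\B,\C,\D$, the values of $(\gamma,\rho)$ on $P_y(j)$ are respectively
\[
(\gamma_j,\rho_j),\qquad(-\gamma_j,\rho_j'),\qquad(\gamma_j,-\rho_j),\qquad(-\gamma_j,-\rho_j').
\]
The values on $v_1$ are $(4,-11)$, and those on $v_2$ are $(2,5)$.

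Summing coordinates in \eqref{eq} shows that $j$ determines $i$: we have $i\equiv2j-14\pmod{85}$ for $v_1$, and $i\equiv2j+12\pmod{85}$ for $v_2$. Put $E=\{\A,\C\}$ and $O=\{\B,\D\}$. Applying $\gamma$ to \eqref{eq} gives a condition that depends only on $j$ and on which of $E,O$ contain $y$ and $x$. For each of the four choices, the tables below list all $j$ satisfying this condition. An entry has the form $j{:}(p,q)$, where $p,q\in[0,36]$ are given by
\[
p\equiv\pm2\rho(P_y(j)),\qquad q\equiv\pm\rho(P_x(i))\pmod{73}.
\]
Applying $\rho$ to \eqref{eq} then gives $\pm p\pm q\equiv\rho(v)\pmod{73}$. The entries satisfying this too are in bold.

{\bf Case 1.} $v=v_1$. We need $|p-q|=11$ or $p+q\in\{11,62\}$.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|>{\raggedright\arraybackslash}p{13.4cm}}
$y$&$x$&\\\hline
$E$&$E$&\en{4}{22}{5}, \en{8}{10}{11}, \en{9}{4}{11}, \en{11}{18}{5}, \en{14}{34}{17}, \en{15}{23}{17}, \en{21}{28}{11}, \en{25}{16}{21}, \en{27}{6}{15}, \en{58}{21}{25}, \en{66}{1}{13}, \en{68}{23}{29}, \en{76}{16}{29}, \en{78}{6}{23}\\\hline
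$E$&$O$&\hit{1}{6}{5}, \hit{4}{22}{11}, \en{5}{16}{11}, \en{8}{10}{5}, \en{17}{23}{5}, \en{31}{16}{23}, \en{32}{32}{23}, \en{34}{31}{23}, \en{51}{7}{3}, \en{52}{9}{3}, \en{54}{1}{19}, \en{56}{21}{13}\\\hline
$O$&$E$&\en{12}{32}{6}, \en{13}{26}{6}, \en{22}{10}{16}, \en{29}{6}{26}, \en{36}{34}{26}, \en{38}{17}{20}, \en{40}{7}{36}, \en{48}{27}{8}, \en{80}{16}{23}, \en{83}{0}{33}\\\hline
$O$&$O$&\hit{32}{12}{23}, \hit{34}{34}{23}, \en{37}{33}{33}, \hit{39}{23}{34}, \en{46}{17}{8}, \en{83}{0}{15}
\end{tabular}
\end{center}
For the bold entries, the signs of $\rho$ determine $y$ and $x$, and \eqref{eq} then determines $t$. The solutions are
\[
\begin{array}{c|ccccc}
(j,i)&(1,73)&(4,79)&(32,50)&(34,54)&(39,64)\\
(y,x)&(\C,\B)&(\C,\D)&(\D,\D)&(\B,\B)&(\B,\B)\\
t&-e_x&-e_x&0&0&0
\end{array}
\]
which proves (1).

{\bf Case 2.} $v=v_2$. We need $|p-q|=5$ or $p+q\in\{5,68\}$.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
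\begin{tabular}{cc|>{\raggedright\arraybackslash}p{13.4cm}}
$y$&$x$&\\\hline
$E$&$E$&\en{4}{22}{11}, \hit{5}{16}{11}, \en{8}{10}{11}, \en{15}{23}{15}, \en{18}{29}{36}, \en{21}{28}{36}, \en{24}{0}{15}, \en{53}{15}{13}, \en{55}{5}{29}, \en{58}{21}{23}, \en{60}{30}{29}, \en{65}{17}{23}, \en{67}{7}{23}, \en{70}{23}{33}, \en{73}{22}{11}, \en{74}{35}{11}, \en{76}{16}{5}, \hit{77}{0}{5}\\\hline
$E$&$O$&\en{2}{22}{21}, \en{41}{36}{19}, \en{43}{27}{13}, \en{47}{15}{13}, \en{49}{7}{3}, \en{52}{9}{3}, \en{54}{1}{9}, \en{56}{21}{25}, \en{70}{23}{15}, \en{74}{35}{5}, \hit{76}{16}{11}\\\hline
$O$&$E$&\en{22}{10}{26}, \en{23}{16}{26}, \en{25}{6}{20}, \en{27}{16}{36}, \en{30}{12}{14}, \en{38}{17}{8}, \en{39}{23}{8}, \en{46}{17}{14}, \en{65}{21}{23}, \en{66}{27}{23}, \en{67}{30}{23}, \hit{77}{0}{5}, \hit{80}{16}{11}, \en{81}{22}{11}, \hit{83}{0}{5}\\\hline
$O$&$O$&\hit{1}{16}{21}, \en{2}{10}{21}, \en{19}{26}{23}, \en{26}{0}{34}, \en{28}{10}{18}, \en{29}{6}{18}, \en{36}{34}{8}, \en{42}{7}{24}, \en{44}{17}{18}, \en{45}{11}{18}, \en{50}{27}{8}, \en{63}{21}{20}, \en{66}{27}{36}, \en{80}{16}{5}
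\end{tabular}
\end{center}
This time the solutions are
\[
\begin{array}{c|cccccc}
(j,i)&(1,14)&(5,22)&(76,79)&(77,81)&(80,2)&(83,8)\\
(y,x)&(\D,\B)&(\A,\C)&(\A,\B)&(\text{any},\A)&(\B,\A)&(\B\text{ or }\D,\C)\\
t&0&0&2e_y-e_x&2e_y-e_x&2e_y&2e_y
\end{array}
\]
which proves (2).
\end{proof}

\begin{corollary}\label{caps}
\leavevmode
\begin{enumerate}
\item If $U$ is a word, $z$ is a letter and $Uz$ is free, then $g(U)R_z$ is free.
\item If $U$ is free and $X$ is a proper prefix of $g(U)$, then $L'X$ is not an abelian square with halves of length at least $12$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply a power of $\sigma$ so that $z=\A$. By Theorem \ref{known}(1), an abelian square in $g(U)R_\A$ must be a suffix. Its left end and its center are then gaps of $g(U\A)$. Write their distances from the beginning as $85|U_1|+i$ and $85|U_2|+j$, where $0\le i,j\le84$, and where $U_1x$ and $U_2y$ are prefixes of $U\A$ ending in the letters $x$ and $y$. Comparing the two halves gives
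\[
2P_y(j)-P_x(i)-v_1=M\bigl(\Psi(U_1)+\Psi(U)-2\Psi(U_2)\bigr).
\]
By Proposition \ref{lattice}(1), we have $y\ne\A$, and $2\Psi(U_2)$ equals $\Psi(U_1)+\Psi(U)$ or $\Psi(U_1x)+\Psi(U)$. In both cases \eqref{ap} gives $U_2=U$. Hence $y=\A$, a contradiction.

For (2), suppose that $L'X$ is such an abelian square. Since $|L'|=12$, its center is a gap of $X$. Write the distances of its right end and its center from the beginning of $X$ as $85|U_1|+i$ and $85|U_2|+j$, where $0\le i,j\le 84$ and $U_1x$, $U_2y$ are prefixes of $U$. Then
\[
2P_y(j)-P_x(i)-v_2=M\bigl(\Psi(U_1)-2\Psi(U_2)\bigr).
\]
By Proposition \ref{lattice}(2) there are three possibilities. The first two are $\Psi(U_1)=2\Psi(U_2y)$ and $\Psi(U_1x)=2\Psi(U_2y)$, and each makes a nonempty prefix of $U$ an abelian square. The third is that $\Psi(U_1)=2\Psi(U_2)$ and $x\ne y$. Then $U_1$ and $U_2$ are empty by \eqref{ap}, so $x$ and $y$ are both the first letter of $U$, a contradiction.
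\end{proof}

We can now assemble the extremal words. Call a word $w$ \emph{admissible} if it begins with $\A$ and both $\B wz$ and $\D wz$ are free, where $z$ is the letter for which $w$ ends in $\sigma(z)$.

\begin{proposition}\label{construction}
If $w$ is admissible and $z$ is as above, then at least one of the words
\[
W=L\,g(w)\,R_z,\qquad W'=L'\,g(w)\,R_z
\]
is extremal.
\end{proposition}

\begin{proof}
Except when we discuss $R_z$, gap $0$ is the beginning of $g(w)$. Thus $W$ begins at gap $-10$ and $W'$ at gap $-12$.

\emph{The word $W$ is free.} By Corollary \ref{caps}(1), the words $g(\B w)R_z$ and $g(\D w)R_z$ are free. The last eight letters of $L$ are the last eight letters of $g(\D)$, so no abelian square of $W$ begins at a gap $i\ge-8$. The word $g(\B)$ ends in $\mathtt{dabacadcdb}$. Its suffixes of lengths $9$ and $10$ are rearrangements of the suffixes of $L$ of the same lengths. Hence an abelian square of $W$ beginning at gap $-9$ or $-10$, with center at a gap $j\ge0$, would give one in $g(\B w)R_z$. If the center is at a negative gap, the abelian square lies in $\mathtt{dadcacbabd}\cdot\mathtt{abcacdcb}$, and by inspection no abelian square begins with the first or second letter of this word.

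\emph{All letters are blocked at all gaps of $W$, except possibly $\B$ at gaps $-10$ and $-9$.} The gaps of $g(w)$, including its two end gaps, are handled by Proposition \ref{interior}. At the gaps $-10,\dots,-1$, every other case is trivially blocked or is covered by one of the witnesses
\[
\B:\wl{-8}{-2}{5};\qquad \C:\wl{-10}{-8}{-5},\ \wl{-7}{0}{8};\qquad \D:\wrr{-9}{-6}{-4},\ \wl{-3}{-1}{2}.
\]
For the gaps of $R_z$, apply a power of $\sigma$ so that $z=\A$. Then $R_\A$ follows $g(\B)$, and the word ends in
\[
\mathtt{acadcdb}\cdot\mathtt{abcacdcbcdcada}.
\]
Number the gaps so that the dot is gap $0$. At the gaps $1,\dots,14$, every case is trivially blocked or is covered by one of the witnesses
\[
\A:\wrr{1}{6}{10};\quad \B:\wl{3}{7}{12},\ \wrr{-3}{6}{14};\quad \C:\wl{1}{6}{12},\ \wrr{9}{12}{14};\quad \D:\wrr{-7}{0}{6}.
\]

It remains to deal with the two exceptions. We return to the original numbering and distinguish two cases.

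{\bf Case 1.} $\B W$ is not free. Since $W$ is free, some prefix of $\B W$ is an abelian square. Its halves have length at least $2$, as $W$ begins with $\D$. Deleting the initial $\B$ leaves a $\B$-witness in $W$ covering the gaps $-10$ and $-9$. Hence $W$ is extremal.

{\bf Case 2.} $\B W$ is free. We show that $W'=\mathtt{db}\,W$ is extremal. It begins with $\mathtt{dbd}$, so $\B$ is trivially blocked at the gaps $-12,\dots,-9$, and $\D$ is trivially blocked at the new gaps $-12$ and $-11$. These two gaps are also covered by the $\A$-witness $\wl{-12}{8}{29}$ and the $\C$-witness $\wl{-12}{6}{25}$. Thus every letter is blocked at every gap of $W'$.

An abelian square in $W'$ would have to be a prefix. If its halves have length at most $11$, it is a prefix of $\mathtt{dbdadcacbabd}\cdot\mathtt{abcacdcbcd}$, and by inspection there is no such abelian square. If its halves are longer and it is a proper prefix of $W'$, it contradicts Corollary \ref{caps}(2) with $U=wz$.

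Finally, suppose that $W'$ itself is an abelian square. Its length is $85|w|+26$, so $|w|$ is even and its center is gap $85|w|/2+1$. This gap follows the first letter $y$ of a block $g(y)$, and comparing the halves gives
\[
2e_y\equiv v_2+\Psi(R_z)\pmod{M\ZZ^4}.
\]
If $z\in\{\A,\C\}$, then $\gamma$ takes the value $\pm2$ on the left side and $6$ on the right. If $z\in\{\B,\D\}$, then $\rho$ takes one of the values $\pm6,\pm16$ on the left side, and $0$ or $10$ on the right. Both are impossible, so $W'$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $k=4$. Let $N(n)$ be the number of free words of length $n$. Since $N$ is submultiplicative, $N(n)^{1/n}$ tends to a limit $\alpha$, and $N(n)\ge\alpha^n$ for all $n$. By Theorem \ref{known}(2), $\alpha>1$.

Call a nonempty word $u$ \emph{special} if $xu$ is free for at least two letters $x$, and let $S(n)$ count the special words of length $n$. At most three letters can precede a nonempty word, so $N(n+1)\le N(n)+2S(n)$. Nonempty prefixes of special words are special, so $S(n+1)\le3S(n)$. Therefore, for $m>n\geq 1$,
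\[
N(m)\le N(n)+3^{m-n}S(n).
\]
Fix $\varepsilon>0$ with $3^\varepsilon<\alpha$, and take $m=\lceil(1+\varepsilon)n\rceil$. For large $n$ we have $N(m)\ge\alpha^m\ge2N(n)$, and hence
\begin{equation}\label{special}
S(n)\ge\tfrac13\,(\alpha3^{-\varepsilon})^n.
\end{equation}

Let $u$ be a special word of length $n\ge4$. Permute the letters so that $u$ begins with $\A$ and both $\B u$ and $\D u$ are free. A binary word of length $4$ contains a square. So among the last four letters of $u$ there are two consecutive letters $yz$, one in $\{\A,\C\}$ and the other in $\{\B,\D\}$. Then $y=\sigma^{\pm1}(z)$. After exchanging $\B$ and $\D$ if necessary, we have $y=\sigma(z)$. The prefix $w$ of $u$ ending at this letter $y$ is admissible, and $n-3\le|w|\le n-1$. Each $w$ arises in this way from at most $24\cdot4^3=1536$ special words of length $n$.

Proposition \ref{construction} gives an extremal word of length $85|w|+24$ or $85|w|+26$, from which $w$ can be recovered. Thus at least $S(n)/1536$ extremal words have length in $[85n-231,\,85n-59]$. For large $m$, the interval $[m,m+256]$ contains one of these intervals, with $n\ge m/85$. By \eqref{special}, the theorem holds for $k=4$ with $C=256$.

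We pass from $k$ to $k+1$ by the observation of Hong and Zhang. Let $X$ be extremal over $k$ letters, let $\overline X$ denote its reversal, which is also extremal, and let $s$ be a new letter. The word $Xs\overline X$ is free, because an abelian square cannot contain exactly one $s$. Each of its gaps is a gap of $X$ or of $\overline X$, so the old letters are blocked everywhere. Inserting $s$ between $X_1$ and $X_2$, where $X=X_1X_2$, produces the abelian square $sX_2\,s\overline{X_2}$. The gaps of $\overline X$ are symmetric. Hence $Xs\overline X$ is extremal over $k+1$ letters. The map $X\mapsto Xs\overline X$ is injective and sends length $n$ to length $2n+1$. So the theorem for $k$ implies the theorem for $k+1$, with $2C+1$ in place of $C$ and a smaller $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $k\ge4$ this follows from Theorem \ref{main}. For $k\le3$, every free word has length at most $7$, so there are only finitely many.
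\end{proof}

\begin{thebibliography}{99}
\bibitem{Carpi} A. Carpi. \emph{On the number of abelian square-free words on four letters}. Discrete Appl. Math., 81 (1998), 155--167.

\bibitem{Dekking} F. M. Dekking. \emph{Strongly non-repetitive sequences and progression-free sets}. J. Combin. Theory Ser. A, 27 (1979), 181--185.

\bibitem{Erdos} P. Erd\H{o}s. \emph{Some unsolved problems}. Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl., 6 (1961), 221--254.

\bibitem{GKN} J. Grytczuk, H. Kordulewski, and A. Niewiadomski. \emph{Extremal square-free words}. Electron. J. Combin., 27(1) (2020), P1.48.

\bibitem{GKP} J. Grytczuk, H. Kordulewski, and B. Pawlik. \emph{Square-free extensions of words}. J. Integer Seq., 24 (2021), Article 21.8.7.

\bibitem{HR} E. K. Hng and S. Rathke. \emph{No extremal square-free words over alphabets of size at least 5}. arXiv preprint (2026). \url{https://arxiv.org/abs/2608.10591}

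\bibitem{HZ} L. Hong and S. Zhang. \emph{No extremal square-free words over large alphabets}. arXiv preprint (2021). \url{https://arxiv.org/abs/2107.13123}

\bibitem{Keranen} V. Ker\"anen. \emph{Abelian squares are avoidable on 4 letters}. Proc. ICALP '92, Lecture Notes in Comput. Sci., 623, Springer, 1992, 41--52.

\bibitem{MR} L. Mol and N. Rampersad. \emph{Lengths of extremal square-free ternary words}. Contrib. Discrete Math., 16(1) (2021).

\bibitem{TZ} N. Ter-Saakov and E. Zhang. \emph{Extremal pattern-avoiding words}. arXiv preprint (2020). \url{https://arxiv.org/abs/2009.10186}

\bibitem{Thue} A. Thue. \emph{\"Uber unendliche Zeichenreihen}. Norske Vid. Selsk. Skr. Mat. Nat. Kl., 7 (1906), 1--22.
\end{thebibliography}
\end{document}
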